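# When the first moment is sharp in average-case matrix discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n\sim\tau d^2$ independent GOE matrices of size $d$, we ask for a signed sum of operator norm at most $\kappa\sqrt n$. We determine the exact satisfiability threshold for $\kappa\le 0.4$ and for $1.93\le\kappa<2$: it equals the first-moment bound. For $0.72\le\kappa\le1.65$ we prove that this bound is not the threshold, and for every $\kappa$ that it is correct within a factor $3/2$. These results follow from an exact formula, valid for all $\kappa$, for the density above which the typical and the expected number of solutions agree to exponential order.

## 1. Results

Let $W_1,\dots,W_n$ be independent $\mathrm{GOE}(d)$ matrices, with entry variances $(1+\delta_{ij})/d$. Throughout, $n/d^2\to\tau\in(0,\infty)$, the margin $\kappa\in(0,2)$ is fixed, and "whp" means with probability tending to one. A *solution* is a vector $\sigma\in\{\pm1\}^n$ with $\|\sum_i\sigma_iW_i\|_{\rm op}\le\kappa\sqrt n$. Let $Z_\kappa$ be the number of solutions. Put
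$$s=\frac{\kappa^2}4,\qquad a=1-s,\qquad \tau_f(\kappa)=\frac{a^4}2,$$
$$\tau_1(\kappa)=\frac1{\log 2}\Big[-\frac{\kappa^4}{128}+\frac{\kappa^2}8-\frac12\log\frac\kappa2-\frac38\Big]=\frac1{4\log2}\sum_{j\ge3}\frac{a^j}j .$$

### Previous results

The problem was introduced by Kunisky and Zhang [KZ]. Maillard [M] proved the following.

* $d^{-2}\log\mathbb EZ_\kappa\to(\tau-\tau_1)\log2$, so whp there is no solution for $\tau<\tau_1$.
* Solutions exist whp for $\tau>\tau_2(\kappa)$. This bound exceeds $\tau_1$ at every $\kappa$, and is never below about $5.67$.
* Under an unproved hypothesis, the second moment method fails for $\tau<\tau_f$.

Altschuler [A] proved that the optimal margin concentrates, without locating it. Kunisky, Oertel, Wengiel and Zhang [KOWZ] treated $d^2\ll n/\log n$.

Chen and El Alaoui [CE] gave an algorithm that reaches some margin below $2$ for every $\tau>0$. Its gain is of order $\sqrt\tau$ for small $\tau$. For small $\kappa$, their algorithm and that of Kızıldağ and Li [KL] work at $\tau\asymp1/(\kappa^2\log(1/\kappa))$. Stojnic [S] rederived the bound $\tau_1$ and predicted that it is close to the truth.

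As [KL] records, the exact threshold at fixed $\kappa$ remained open. The recent perceptron free energy formulas [O, CM] concern sums of independent constraints, whereas here there is a single spectral constraint.

### New results

**Theorem 1.**

1. If $\kappa\in(0,0.4]\cup[1.93,2)$, solutions exist whp for every $\tau>\tau_1(\kappa)$. So $\tau_1(\kappa)$ is the sharp threshold.
2. For every $\kappa\in(0,2)$, solutions exist whp for $\tau>\frac32\tau_1(\kappa)$.
3. If $\tau_f(\kappa)>\tau_1(\kappa)$, in particular if $\kappa\in[0.72,1.65]$, there is $\varepsilon>0$ such that whp there is no solution for $\tau<\tau_1(\kappa)+\varepsilon$.

Since $\tau_1(0.4)<0.65$, part 1 gives
$$\frac1{\sqrt n}\min_\sigma\Big\|\sum_i\sigma_iW_i\Big\|_{\rm op}\longrightarrow\tau_1^{-1}(\tau)\quad\text{in probability, for every }\tau\ge0.65 .$$
The same holds for $\tau<\tau_1(1.93)$. As $\tau\to0$ this limit is $2-(1+o(1))(12\tau\log2)^{1/3}$.

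Theorem 1 comes from an exact criterion. For a probability measure $\nu$ on $\mathbb R$, let
$$\Sigma(\nu)=\iint\log|x-y|\,d\nu\,d\nu,\qquad \mathcal I(\nu)=-\Sigma(\nu)+\frac12\int x^2d\nu-\frac34 .$$
Let $\rho_\kappa$ have density $(4+\kappa^2-2x^2)/(4\pi\sqrt{\kappa^2-x^2})$ on $(-\kappa,\kappa)$. Let $\nu_q$ be the law of $\sqrt q\,\mathsf x+\sqrt{1-q}\,\mathsf s$, where $\mathsf x\sim\rho_\kappa$ is free from the standard semicircular variable $\mathsf s$. For $q\in[0,1]$ and $z\sim N(0,1)$, define
$$\Psi(q)=\mathcal I(\nu_q),\qquad \psi(r)=\mathbb E\log\cosh(r+\sqrt r z)-\frac r2,\qquad J(q)=\sup_{r\ge0}\Big\{\frac{rq}2-\psi(r)\Big\},$$
$$\boxed{\ \tau_*(\kappa)=\sup_{0<q\le1}\frac{\Psi(q)}{2J(q)}\ }$$
The ratio at $q=1$ equals $\tau_1$.

**Theorem 2.** Let $\kappa\in(0,2)$.

1. If $\tau>\tau_*$, then $d^{-2}\log Z_\kappa\to(\tau-\tau_1)\log2>0$ in probability.
2. For every compact subset of $(0,\tau_*)$ there is $c>0$ such that, for $\tau$ in that set, $Z_\kappa\le e^{-cd^2}\mathbb EZ_\kappa$ whp, and $\mathbb EZ_\kappa^2\ge e^{cd^2}(\mathbb EZ_\kappa)^2$ for large $d$.

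If $\tau_*>\tau_1$, part 2 gives $Z_\kappa<1$ whp for all $\tau$ near $\tau_1$. Hence **$\tau_1$ is the satisfiability threshold if and only if $\tau_*=\tau_1$.**

**Theorem 3.** Let $\tau>\tau_*$ and let $\sigma$ be a uniformly random solution. The empirical spectral law of $n^{-1/2}\sum_i\sigma_iW_i$ converges to $\rho_\kappa$ in probability. There is $\delta>0$ such that, for every $\varepsilon\in(0,\delta)$, whp no solution lies at Hamming distance in $[\varepsilon n,\delta n]$ from $\sigma$.

**Proposition 4.** For all $\kappa\in(0,2)$ we have $\max(\tau_1,\tau_f)\le\tau_*\le\frac32\tau_1$. If $\kappa\le0.4$ or $\kappa\ge1.93$, then $\tau_*=\tau_1$.

Theorem 1 follows from Theorem 2 and Proposition 4. For the interval in part 3, note that $\tau_1/\tau_f$ is convex in $a$ and is less than $1$ at $\kappa=0.72$ and $\kappa=1.65$.

Theorem 2 also removes the hypothesis from Maillard's second-moment theorem. Theorem 3 answers, for $\tau>\tau_*$, his questions on the spectrum and on freezing as defined in [M, Appendix A].

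We do not determine the threshold when $\tau_*>\tau_1$. We expect that $\tau_*=\max(\tau_1,\tau_f)$ for all $\kappa$, but do not prove it.

**Method.** We replace the second moment by the relative entropy of the planted model, an idea used for sparse models in [CKPZ]. We compute it by the adaptive interpolation method of [BM, BKMMZ], with log-concavity replacing independence of the constraints. Concentration then yields approximate solutions, in the spirit of [F]. A few reserved signs repair them, in the spirit of [KR]. Proposition 4 rests on two-sided bounds for the free Fisher information of $\nu_q$. All decimals in the proofs come from evaluating elementary functions at the stated points.

## 2. Preliminaries

Give the symmetric matrices the Euclidean norm $|X|^2=\frac d2\operatorname{Tr}X^2$. The GOE is then the standard Gaussian measure $\gamma$ in dimension $M=d(d+1)/2$. Put
$$\alpha=\lim\frac Mn=\frac1{2\tau},\qquad K=\{\|X\|_{\rm op}\le\kappa\},\qquad f=\frac{\mathbf 1_K}{\gamma(K)},\qquad\mu=f\gamma .$$
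We use the following known facts.

**(K1)** [BG; M, Section 2] Let $B$ be a compact interval or $\mathbb R$. Conditioned on the spectrum lying in $B$, the spectral law of the GOE satisfies a large deviation principle with speed $M$ and good rate function $\mathcal I-\min\mathcal I$ on measures on $B$. If $B\supset[-2,2]$, the minimum is $0$ and is attained only by the semicircle law. If $B=[-\kappa,\kappa]$, the unique minimizer is $\rho_\kappa$, and
$$-\frac1M\log\gamma(K)\to\Psi_1:=\Psi(1)=\frac12\sum_{j\ge3}\frac{a^j}j .$$
The measure $\rho_\kappa$ has second moment $1-a^2$ and Cauchy transform
$$g(x)=\int\frac{d\rho_\kappa(y)}{x-y}=\frac x2+\frac{4+\kappa^2-2x^2}{4\sqrt{x^2-\kappa^2}}\qquad(x>\kappa).$$

**(K2)** [B, V] Let $\rho^{t}$ be the free convolution of $\rho_\kappa$ with the semicircle law of variance $t>0$. It has compact support and density at most $1/(\pi\sqrt t)$. If $x>\kappa$ and $1+tg'(x)>0$, then $x+tg(x)$ lies to the right of the support, and the Cauchy transform of $\rho^t$ there equals $g(x)$. With $H\nu(y)=\mathrm{p.v.}\int (y-y')^{-1}d\nu(y')$,
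$$\frac d{dt}\Sigma(\rho^t)=\frac12\int(2H\rho^t)^2\,d\rho^t .$$

**(K3)** (Bakry–Émery; see [AGZ, Section 4.4].) A probability measure with a smooth log-concave density with respect to a standard Gaussian satisfies the Gaussian Poincaré inequality and Gaussian concentration for Lipschitz functions.

Set
$$\ell(y)=\tfrac12\big(-y-\log(1-y)\big),\qquad\theta=0.745,\qquad J_0(q)=\ell(\theta q)/\theta^2 .$$

**Lemma 5.** The map $2\psi':[0,\infty)\to[0,1)$ has a smooth increasing inverse $r_*$. The function $J$ is continuous, $J(q)\sim q^2/4$ at $0$, and $J(1)=\log2$. Moreover,
$$J(q)\ge J_0(q)\ge \frac{q^2}4,\qquad \frac{J(q)}{\log2}\ge1-1.82\,(1-q)^{2/3}.\tag{1}$$

*Proof.* Gaussian integration by parts and a Gaussian shift give $2\psi'=1-\mathsf m$, where $\mathsf m(r)=e^{-r/2}\,\mathbb E\operatorname{sech}(\sqrt rz)$. Also $r/2-\psi(r)\to\log2$. The first assertions follow, and $2J'=r_*$.

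Write $\operatorname{sech}x=\mathbb Ee^{-Tx^2/2}$, where $T$ is the exit time of Brownian motion from $[-1,1]$. Then $\mathbb ET=1$, and integrating in $x$ gives $\mathbb ET^{-1/2}=\sqrt{\pi/2}$. We have $\mathbb E\operatorname{sech}(\sqrt rz)=\mathbb E(1+rT)^{-1/2}$. This integrand is convex in $T$ and concave in $T^{-1/2}$, so
$$e^{-r/2}(1+r)^{-1/2}\le\mathsf m(r)\le e^{-r/2}(1+2r/\pi)^{-1/2}.$$

The left side is at least $1-r/(1+\theta r)$. Indeed, for $r<1/(1-\theta)$, comparing logarithmic derivatives reduces this to
$$\theta(1-\theta)r^2-(2\theta^2-1)r+3-4\theta\ge0,$$
and this quadratic has negative discriminant. Hence $r_*(q)\ge q/(1-\theta q)=2J_0'(q)$.

Next, $1+2r/\pi\ge3(r/\pi)^{2/3}$ gives
$$\frac12\int_r^\infty\mathsf m\le\frac{e^{-r/2}}{\sqrt{1+2r/\pi}}\le\frac A{r^2},\qquad A=\frac{\pi^{1/3}}{\sqrt3}\Big(\frac{10}{3e}\Big)^{5/3}<1.188 .$$
Therefore
$$\log2-J(q)\le\inf_r\Big\{\frac A{r^2}+\frac{r(1-q)}2\Big\}=\frac34(4A)^{1/3}(1-q)^{2/3},$$
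and the constant is below $1.82\log2$. ∎

Let $f_h(x)=\mathbb Ef(x+\sqrt hW)$ with $W\sim\gamma$. For $h>0$ this function is even, and it is log-concave by Prékopa's theorem. Also $\log f_h+|x|^2/(2h)$ is a log-Laplace transform, hence convex. It follows that
$$|\nabla\log f_h(x)|\le|x|/h.\tag{2}$$
For a standard Brownian motion $V$ in $\mathbb R^M$, put $\Psi_d(q)=M^{-1}\mathbb E[(f_{1-q}\log f_{1-q})(V_q)]$.

**Lemma 6.** The function $\Psi$ is continuous, convex and nondecreasing, $\Psi(0)=0$, and $\Psi_d\to\Psi$ uniformly on $[0,1]$.

*Proof.* Itô's formula gives
$$\Psi_d'(q)=\frac1{2M}\mathbb E\Big[\frac{|\nabla f_{1-q}|^2}{f_{1-q}}(V_q)\Big].\tag{3}$$
The pair $(f_{1-q},\nabla f_{1-q})(V_q)$ is a martingale, and $(y,v)\mapsto|v|^2/y$ is convex. So $\Psi_d$ is convex and nondecreasing.

Fix $0<q<1$. Let $Y=\sqrt qX+\sqrt{1-q}W$ with $X\sim\mu$ independent of $W$. Its density with respect to $\gamma$ is $p(y)=f_{1-q}(\sqrt qy)$, and $\Psi_d(q)=M^{-1}\mathbb E\log p(Y)$.

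Let $A_\delta$ be the set of matrices of operator norm at most $5$ whose spectral law is within $\delta$ of $\nu_q$ in the 2-Wasserstein distance. By (K1) and asymptotic freeness [AGZ, Section 5.4], $\int_{A_\delta}p\,d\gamma\to1$. The function $p$ is conjugation invariant, so by (2), $\log p$ varies by at most $C\delta M$ on $A_\delta$. Hence on $A_\delta$,
$$M^{-1}\log p=-M^{-1}\log\gamma(A_\delta)+O(\delta)+o(1).$$
By (K1) with $B=[-5,5]$, the right side tends to $\mathcal I(\nu_q)$ as $d\to\infty$ and then $\delta\to0$. The bounds $-C|y|^2\le\log p(y)\le CM$ give uniform integrability. So $\Psi_d(q)\to\Psi(q)$.

Convergence at $q=0$ is trivial, and at $q=1$ it is (K1). The limit is convex and nondecreasing, and it is continuous at $1$ because $\mathcal I$ is lower semicontinuous. Pointwise convergence of monotone functions to a continuous limit is uniform. ∎

## 3. The relative entropy of the planted model

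Let $G$ be the $M\times n$ standard Gaussian matrix with columns $W_i$, and set
$$L=\frac{Z_\kappa}{\mathbb EZ_\kappa}=2^{-n}\sum_\sigma f(G\sigma/\sqrt n).$$

**Proposition 7.** $\displaystyle\frac1n\mathbb E[L\log L]\to\Delta:=\max_{0\le q\le1}\{\alpha\Psi(q)-J(q)\}$.

Note that $\Delta\ge0$, with equality exactly when $\tau\ge\tau_*$.

### 3.1 An interpolating model

Take independent standard Brownian motions $G_t\in\mathbb R^{M\times n}$, $V_q\in\mathbb R^M$ and $Y_r\in\mathbb R^n$. For $h=1-t-q\ge0$, set
$$S_\sigma=\frac{G_t\sigma}{\sqrt n}+V_q,\qquad w_\sigma=f_h(S_\sigma)\,e^{\sigma\cdot Y_r-nr/2},\qquad\mathcal Z=2^{-n}\sum_\sigma w_\sigma ,$$
and $F(t,q,r)=n^{-1}\mathbb E[\mathcal Z\log\mathcal Z]$. Then
$$F(1,0,0)=\tfrac1n\mathbb E[L\log L],\qquad F(0,q,r)=\tfrac Mn\Psi_d(q)+\psi(r).$$

The *planted law* $\hat{\mathbb P}$ draws $\sigma^*$ uniformly and then tilts the Gaussian variables by $w_{\sigma^*}$. The posterior of $\sigma^*$ is proportional to $w_\sigma$. Write $\langle\cdot\rangle$ for the average over independent posterior samples $\sigma^1,\sigma^2$. For $h>0$, put
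$$u=\nabla\log f_h(S_\sigma),\qquad m=\langle\sigma\rangle,\qquad R=\frac{\sigma^1\cdot\sigma^2}n,\qquad Q=\hat{\mathbb E}\langle R\rangle=\frac{\hat{\mathbb E}|m|^2}n .$$

Each $w_\sigma$ is a martingale in each of the three times. Itô's formula gives
$$\partial_tF=\frac{\hat{\mathbb E}\langle R\,u^1\cdot u^2\rangle}{2n},\qquad\partial_qF=\frac{\hat{\mathbb E}\langle u^1\cdot u^2\rangle}{2n},\qquad\partial_rF=\frac Q2 .\tag{4}$$
All three are nonnegative. By Cauchy–Schwarz and (3),
$$\max(\partial_tF,\partial_qF)\le\frac{\hat{\mathbb E}\langle|u|^2\rangle}{2n}=\frac Mn\Psi_d'(t+q).\tag{5}$$
By bounded martingale convergence, $F(t,0,0)$ is continuous at $t=1$.

The martingale property also makes the planted laws consistent as $q$ or $r$ increases. So $m$ is a $\hat{\mathbb P}$-martingale in each of these times, and $Q$ is nondecreasing in both. Differentiation under the Gaussian integral shows that $Q$ is smooth in $q,r>0$ when $h>0$.

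### 3.2 Concentration

Fix $\eta\in(0,1/4)$ and $r_0<\infty$, and assume $h\ge\eta$ and $r\le r_0+1$. Constants $C$ may depend on $\eta$, $r_0$, $\kappa$ and on bounds for $\alpha$.

Under $\hat{\mathbb P}$, the vector $S_{\sigma^*}$ has the law of $(1-h)X+\sqrt{h(1-h)}W$, where $X\sim\mu$ satisfies $|X|^2\le4M$. By (2),
$$\hat{\mathbb E}\langle|u|^4\rangle\le Cn^2.\tag{6}$$

Write $G_t,V_q,Y_r$ as $\sqrt t,\sqrt q,\sqrt r$ times standard Gaussian vectors. Given $\sigma^*$, the planted law of these vectors satisfies (K3). The squared gradient of $\log\mathcal Z$ in them is at most $\langle|u|^2\rangle+rn$. By sign symmetry, the law of $\log\mathcal Z$ does not depend on $\sigma^*$. Therefore
$$\widehat{\operatorname{Var}}(\log\mathcal Z)\le Cn.\tag{7}$$

**Lemma 8.** Uniformly over $t+q\le1-\eta$,
$$\int_0^{r_0}|\partial_tF-Q\,\partial_qF|\,dr\le Cn^{-1/6}.$$

*Proof.* By (4), (6) and Cauchy–Schwarz, it suffices to show
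$$\int_0^{r_0}\hat{\mathbb E}\langle(R-Q)^2\rangle\,dr\le Cn^{-1/3}.$$
Let $\Gamma$ be the posterior covariance of $\sigma$, and let $A_r=|m_r|^2/n$. Under $\hat{\mathbb P}$, the process $B_r=Y_r-\int_0^rm$ is a Brownian motion in the observation filtration, and
$$dm=\Gamma\,dB,\qquad d\log\mathcal Z=m\cdot dB+\tfrac n2A_r\,dr .$$

The first equation gives $\partial_rQ=\hat{\mathbb E}\|\Gamma\|_F^2/n$. Since $\|\Gamma\|_F\le n$ and $|m|^2\le n$,
$$\hat{\mathbb E}\langle(R-A_r)^2\rangle=\frac{\hat{\mathbb E}[\|\Gamma\|_F^2+2m^{\mathsf T}\Gamma m]}{n^2}\le3\sqrt{\partial_rQ/n}.$$
As $0\le Q\le1$, the integral of this term is at most $Cn^{-1/2}$.

The second equation and (7) show that $\delta^{-1}\int_r^{r+\delta}A_{r'}\,dr'$ has variance at most $C/(n\delta^2)$ for $\delta\le1$. Also, for $r'\ge r$,
$$\hat{\mathbb E}(A_{r'}-A_r)^2\le\tfrac4n\hat{\mathbb E}|m_{r'}-m_r|^2=4\big(Q(r')-Q(r)\big).$$
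Hence
$$\widehat{\operatorname{Var}}(A_r)\le \frac C{n\delta^2}+8\big(Q(r+\delta)-Q(r)\big).$$
The integral of this is at most $C/(n\delta^2)+8\delta$. Take $\delta=n^{-1/3}$. ∎

### 3.3 Proof of Proposition 7

Let $\varphi:[0,1]\to[0,\infty)$ be smooth and nondecreasing, and put $T=1-2\eta$. From a starting point $(q(0),r(0))\in(0,\eta)^2$, solve
$$q'(v)=Q_v,\qquad r'(v)=\varphi(Q_v),\qquad Q_v:=Q(T-v,q(v),r(v)),\qquad0\le v\le T .$$
Along this path, $h\ge\eta$ and $r\le\eta+\varphi(1)$.

The vector field has divergence $\partial_qQ+\varphi'(Q)\partial_rQ\ge0$. By Liouville's formula, the flow map at each time is injective with Jacobian at least $1$. Changing variables and applying Lemma 8, the average over starting points of $\int_0^T|\partial_tF-Q\partial_qF|\,dv$ tends to $0$. Choose a starting point, depending on $d$, for which this integral tends to $0$. Integrating $\frac d{dv}F$ along the path gives
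$$F(T,q(0),r(0))=\alpha\Psi(q(T))+\psi(r(T))-\frac12\int_0^TQ_v\varphi(Q_v)\,dv+o(1).$$
By (4), (5) and Lemma 6, it follows that
$$F(1,0,0)=\alpha\Psi\Big(\int_0^TQ_v\,dv\Big)+\psi\Big(\int_0^T\varphi(Q_v)\,dv\Big)-\frac12\int_0^TQ_v\varphi(Q_v)\,dv+\mathrm{err},\tag{8}$$
where $\limsup_d|\mathrm{err}|\le\eta+2\alpha(\Psi(1)-\Psi(T))$. This bound tends to $0$ with $\eta$.

*Upper bound.* Take $\varphi(Q)=r_*((1-\eta)Q)$. Then $\psi(\varphi(Q))-Q\varphi(Q)/2\le-J((1-\eta)Q)$. Both $\Psi$ and $\psi$ are convex and vanish at $0$. By Jensen's inequality, the main term of (8) is at most
$$\max_q\{\alpha\Psi(q)-J((1-\eta)q)\},$$
which tends to $\Delta$ as $\eta\to0$.

*Lower bound.* Fix $q_0\in(0,1)$, let $r/2$ be a subgradient of $\alpha\Psi$ at $q_0$, and take $\varphi\equiv r$. The main term of (8) is at least
$$\alpha\Psi(q_0)-\frac{rq_0}2+\psi(Tr)\ge\alpha\Psi(q_0)-J(q_0)-\eta r .$$
Let $\eta\to0$ and optimize over $q_0$. ∎

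## 4. Proofs of Theorems 2 and 3

### Theorem 2, part 1

*Step 1: $\tau_*$ is upper semicontinuous.* Let $\kappa'\to\kappa$, and write $\Psi_{\kappa'}$ for the corresponding function. Then $\Psi_{\kappa'}\to\Psi$ pointwise. For $q<1$ this holds because the measures converge weakly with bounded densities and supports. For $q=1$ it is explicit. By monotonicity the convergence is uniform.

Lemma 9(i) below, whose proof is independent of this section, shows that $\Psi_{\kappa'}(q)/q^2$ is nondecreasing. So for $q\le q_0$ we have $\Psi_{\kappa'}(q)/J(q)\le4\Psi_{\kappa'}(q_0)/q_0^2$. Hence
$$\limsup_{\kappa'\to\kappa}\tau_*(\kappa')\le\tau_*(\kappa)\cdot\frac{4J(q_0)}{q_0^2}.$$
Let $q_0\to0$.

We may therefore choose $\kappa'<\kappa$ and then $\tau'<\tau$, arbitrarily close to $\kappa$ and $\tau$, with
$$\tau'>\tau_*(\kappa'),\qquad\kappa'+3\sqrt{1-\tau'/\tau}<\kappa .$$
Let $n'=\lfloor\tau'd^2\rfloor$. Let $Z'$ count the solutions with margin $\kappa'$ for the first $n'$ matrices.

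*Step 2: approximate solutions.* The event $A=\{Z'\ge\frac12\mathbb EZ'\}$ has probability at least $1/2$ under the law tilted by $Z'/\mathbb EZ'$. By Proposition 7, that law has relative entropy $o(n)$. The entropy inequality gives
$$\tfrac12\log(1/\mathbb P(A))\le o(n)+\log2 .$$
By Gaussian concentration, $(W_1,\dots,W_{n'})$ is whp within Euclidean distance $\delta_d\sqrt n$ of $A$, for some deterministic $\delta_d\to0$. So whp at least $\frac12\mathbb EZ'$ signings satisfy
$$\sum_{i\le n'}\sigma_iW_i=X+E,\qquad\|X\|_{\rm op}\le\kappa'\sqrt{n},\qquad|E|\le\delta_dn .$$

*Step 3: repair.* Condition on the first $n'$ matrices and fix one such signing. Write $E=|E|U$ with $|U|=1$, so that $\|U\|_{\rm op}\le\sqrt{2/d}$. For $i>n'$, decompose $W_i=z_iU+W_i^\perp$ orthogonally.

Choose the remaining signs one at a time, moving the scalar $|E|+\sum\sigma_iz_i$ toward zero. Whp $\sum|z_i|\ge(n-n')/2\ge|E|$. The final scalar then has absolute value at most $\max|z_i|$, which is whp $O(\sqrt{\log n})$.

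These signs are independent of the $W_i^\perp$. So $\sum_{i>n'}\sigma_iW_i^\perp$ has the law of $\sqrt{n-n'}\,W_n^\perp$, whose operator norm is $(2+o(1))\sqrt{n-n'}$ whp. Thus the signing extends to a solution with probability $1-o(1)$, uniformly in $E$.

By Markov's inequality, whp at least half of the signings extend. So $Z_\kappa\ge\frac14\mathbb EZ'$ whp. Letting $(\kappa',\tau')\to(\kappa,\tau)$ gives the lower bound on $d^{-2}\log Z_\kappa$. The upper bound is Markov's inequality. ∎

### Theorem 2, part 2

On the given compact set, $\Delta\ge\Delta_0>0$. All constants below are uniform on that set. Jensen's inequality gives $\mathbb EL^2\ge\exp\mathbb E[L\log L]$, which proves the second-moment claim.

By (5) and Proposition 7, we can fix $t<1$ with $\liminf F(t,0,0)\ge3\Delta_0/4$. Regard $\mathcal Z$ at $(t,0,0)$ as a function of the standard Gaussian matrix $\tilde G=G_t/\sqrt t$, and couple it with $G=G_1$. Then $\mathcal Z=\mathbb E[L\mid\tilde G]$. Let $B=\{\log\mathcal Z\ge n\Delta_0/4\}$. By Markov's inequality, $\mathbb P(B)\to0$.

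We have $\mathcal Z\le1/\gamma(K)\le e^{Cn}$. So for $C_1$ large, the convex set $\{\|\tilde G\|_{\rm op}\le C_1\sqrt n\}$ has planted probability at least $1-e^{-n}$. By (2), $\log\mathcal Z$ is $C\sqrt n$-Lipschitz on this set. Extend it to the whole space with the same Lipschitz constant.

By (7), the planted median of the extension, given $\sigma^*$, is at least $n\Delta_0/2$ for large $n$. Then (K3) gives $\hat{\mathbb P}(B^c)\le e^{-2cn}$ for some $c>0$. Finally,
$$\mathbb P(L\ge e^{-cn})\le\mathbb P(B)+e^{cn}\,\mathbb E[L\mathbf 1_{B^c}]=\mathbb P(B)+e^{cn}\,\hat{\mathbb P}(B^c)\to0 .\qquad∎$$

### Theorem 3

We use the transfer argument familiar from the symmetric perceptron [PX]. By Theorem 2, $Z_\kappa\ge e^{-o(n)}\mathbb EZ_\kappa$ whp. By Markov's inequality, it suffices to show that each property fails with probability at most $e^{-cn}$, conditionally on a fixed $\sigma$ being a solution. Under this conditioning $X=G\sigma/\sqrt n$ has law $\mu$, so the spectral claim follows from (K1).

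The density of $\rho_\kappa$ is at least $a/(\pi\sqrt{\kappa^2-x^2})$. So there is $c_1=c_1(\kappa)>0$ with the following property. For every $w_0>0$, outside an event of probability $e^{-cn}$, the matrix $X$ has at least $c_1\sqrt w\,d$ eigenvalues above $\kappa-w$ for all $w\in[w_0,\kappa]$. Take $w_0=(c_1\varepsilon/4)^{2/3}$ and fix such an $X$.

Let $\sigma'$ be at distance $yn$ from $\sigma$, with $y\in[\varepsilon,\delta]$. Then
$$G\sigma'/\sqrt n=(1-2y)X+2\sqrt{y(1-y)}\,W$$
for an independent GOE matrix $W$. Put $w=(c_1y/4)^{2/3}$. If $\delta$ is small, then $4y\le w\le\kappa$.

Compress to the span of the top $k=\lceil c_1\sqrt w\,d\rceil$ eigenvectors of $X$. The first term is at least $\kappa-2w$ there. The second term is a $\mathrm{GOE}(k)$ matrix times a factor of at least $\sqrt{yk/d}\ge2w$. So $\sigma'$ can be a solution only if this $\mathrm{GOE}(k)$ matrix has largest eigenvalue at most $1$. By (K1), this has probability at most $\exp(-c_2y^{2/3}n)$ for large $d$, with $c_2=c_2(\kappa,\tau)>0$.

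There are at most $\exp(ny\log(e/y))$ choices of $\sigma'$. For $\delta$ small, independently of $\varepsilon$, a union bound finishes the proof. ∎

## 5. Bounds on $\Psi'$

From now on, $t=(1-q)/q$ and $\beta=a/s$.

**Lemma 9.** Let $0<q<1$.

(i) $\Psi'(q)/q$ is nondecreasing. So $\Psi$ is a convex function of $q^2$.

(ii) We have
$$\frac{a^4q}{1-a^2q}\le2\Psi'(q)\le\frac{a^4q}{\Xi},\qquad\Xi:=s^2\frac{(1-q^2)^3}{1+q^2}+as(1-q^2)(2+q^2)+a^2(1-q).$$

(iii) If $k:=(\beta t)^{1/3}<1$, then
$$2\Psi'(q)\ge\frac{a^2\beta}k\Big[\frac1{b+k^2}-\frac{(1-k^2)^2}8\Big],\qquad b:=\frac2q\Big(1+\frac{2k^2}{\beta(1+k)^2}\Big).$$

*Proof.* Norms and inner products are in $L^2(\nu_q)$. Let $\xi(y)=2H\nu_q(y)-y$, an odd function. Symmetrizing the principal value gives, for smooth $\phi$,
$$(\xi,\phi)=\iint\frac{\phi(y)-\phi(y')}{y-y'}\,d\nu_q\,d\nu_q-\int y\phi\,d\nu_q.\tag{9}$$
The measure $\nu_q$ is $\rho^t$ dilated by $\sqrt q$, and its second moment is $1-a^2q$. So (K2) and (9) give
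$$2q\Psi'(q)=\|2H\nu_q\|^2-1-a^2q=\|\xi\|^2 .$$
Testing $\xi$ against $\phi(y)=y$ gives the lower bound in (ii).

*A variational formula.* Parametrize $x=\sqrt s(w+1/w)$ with $0<|w|<1$, and put $\zeta=w/(1-w^2)$. Then
$$g(x)=\sqrt s\,(w+\beta\zeta),\qquad\Pi:=g^2-xg+1=\frac{a^2}{x^2-4s}=a\beta\zeta^2 .$$
Let $z=\sqrt q\,(x+tg)$ and $\phi_w(y)=1/(z-y)$. When $1+tg'(x)>0$, the Cauchy transform of $\nu_q$ at $z$ is $g_q(z)=g/\sqrt q$. By (9),
$$(\xi,\phi_w)=g_q^2-zg_q+1=\Pi .$$

For two small parameters $w,\tilde w$, put $p=w\tilde w$. Direct computation gives
$$N:=\frac{g-\tilde g}{\tilde x-x}=\frac{p+\beta(1+p)\zeta\tilde\zeta}{1-p},\qquad q\,(\phi_w,\phi_{\tilde w})=\frac N{1-tN}.$$
Expanding in $\zeta\tilde\zeta$,
$$\frac N{1-tN}=\frac p{1-p/q}+\sum_{i\ge1}t^{i-1}\beta^i\frac{(1-p)(1+p)^i}{(1-p/q)^{i+1}}(\zeta\tilde\zeta)^i=:\sum_{i,j}c_{ij}(\zeta\tilde\zeta)^ip^j .$$
We have $1/q=1+t$ and $\frac{1-p}{1-p/q}=1+\frac{tp}{1-p/q}$. So for $i\ge1$, the quotient $c_{ij}/t^{i-1}$ is a polynomial in $t$ with nonnegative coefficients. Also $c_{00}=0$ and
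$$qc_{0,2j}=q^{2-2j}\ \ (j\ge1),\qquad qc_{1,2j+1}=2\beta q^{-2j}\big(1+j(1-q^2)\big),\qquad qc_{20}=\beta^2(1-q).$$

The functions $\phi_w+\phi_{-w}=2y/(z^2-y^2)$, with $w$ in any small interval $(0,w_0)$, span a dense subspace of the odd functions. Therefore
$$\frac{2\Psi'(q)}q=a^2\beta^2\sup_\Lambda\frac{\Lambda(\zeta^2)^2}{\sum_{i+j\text{ even}}qc_{ij}\,\Lambda(\zeta^iw^j)^2},\tag{10}$$
where $\Lambda$ ranges over finite linear combinations of the functionals $\delta_w+\delta_{-w}$.

*Proof of (i).* Every coefficient $qc_{ij}$ in (10) is nonincreasing in $q$. For $i\le1$ this is visible above. For $i\ge2$, the coefficient is $qt=1-q$ times a polynomial in $t$ with nonnegative coefficients.

*Upper bound in (ii).* We have $\zeta^2=\sum_{j\ge1}jw^{2j}=\sum_{j\ge0}\zeta w^{2j+1}$. Apply Cauchy–Schwarz separately to the terms $i=0$ and $i=1$, and keep the term $(i,j)=(2,0)$. The denominator in (10) is at least $\Lambda(\zeta^2)^2$ times
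$$\frac{(1-q^2)^3}{1+q^2}+2\beta\Big(\sum_{j\ge0}\frac{q^{2j}}{1+j(1-q^2)}\Big)^{-1}+\beta^2(1-q).$$
Let $U$ equal $j(1-q^2)$ with probability $(1-q^2)q^{2j}$. Then $\mathbb EU=q^2$ and $\mathbb EU^2=q^2(1+q^2)$. So
$$\mathbb E\frac U{1+U}\ge\frac{(\mathbb EU)^2}{\mathbb E[U(1+U)]}=\frac{q^2}{2+q^2}.$$
Thus the series is at most $2/((1-q^2)(2+q^2))$, which proves (ii).

*Proof of (iii).* Use the single test function $\phi_w+\phi_{-w}$, at the point $x>\kappa$ with $x^2=4s/(1-k^2)$. Its inner product with $\xi$ is $2\Pi$. Its squared norm is
$$-2g_q'(z)-\frac{2g_q(z)}z=-4\,\frac{d(zg_q)}{d(z^2)} .$$
In terms of $k$,
$$\Pi=\frac{a\beta(1-k^2)}{4k^2},\qquad xg=\frac{2s}{1+k}+\frac ak,\qquad A:=\frac{d(xg)}{d\Pi}=\frac{2k}\beta\Big(1+\frac{2k^2}{\beta(1+k)^2}\Big).$$
Use $g^2=xg-1+\Pi$ and $x^2=4s+a^2/\Pi$, and differentiate at fixed $t$:
$$\frac{d(zg_q)}{d\Pi}=D:=A+t(1+A),\qquad\frac1q\frac{d(z^2)}{d\Pi}=-\frac{a^2}{\Pi^2}+t(A+D).$$
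Hence
$$2\Psi'(q)\ge\frac{a^2-t\Pi^2(A+D)}D\ge\frac{a^2}D-2t\Pi^2 .$$
The middle expression is positive exactly when $dz/dx>0$, which is the condition in (K2). Otherwise the bound holds trivially. Substituting $t=k^3/\beta$ gives $D=k(b+k^2)/\beta$, and (iii) follows. ∎

## 6. Proof of Proposition 4

Taking $q=1$ gives $\tau_*\ge\tau_1$. Lemma 9(ii) gives $\Psi(q)\ge a^4q^2/4$, so letting $q\to0$ gives $\tau_*\ge\tau_f$.

### 6.1 The bound $\tau_*\le\frac32\tau_1$

By Jensen's inequality,
$$\Psi_1=\frac{a^3}6\int_0^1\frac{3y^2\,dy}{1-ay}\ge\frac{a^3}{6(1-3a/4)}=\frac{2a^4}{3(4as+a^2)} .$$
For $q\le2/3$,
$$\Xi-\tfrac34(4as+a^2)\big(1-\tfrac56q\big)=s^2\frac{(1-q^2)^3}{1+q^2}-as\big(1-\tfrac52q+q^2+q^4\big)+\frac{a^2}4\big(1-\tfrac32q\big).$$
The coefficient of $s^2$ is at least $(1-q)(1-2q^2)\ge1-\frac32q$. By convexity, $1-\frac52q+q^2+q^4\le1-\frac32q$ on $[0,2/3]$. So the right side is at least $(1-\frac32q)(s-a/2)^2\ge0$. Lemma 9(ii) now gives
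$$\frac{\Psi(q)}{\Psi_1}\le U(q):=\int_0^q\frac{y\,dy}{1-5y/6}\quad(q\le\tfrac23),\qquad U(\tfrac23)<0.3678 .$$

The function $\frac3{2\log2}J_0$ is convex in $q^2$. Its tangent line in that variable at $q=0.705$ exceeds $0.3683$ at $q=2/3$, and exceeds $1.001$ at $q=1$. By Lemma 9(i), $\Psi/\Psi_1$ lies below this line on $[2/3,1]$.

On $[0,2/3]$, the ratio $U/J_0$ is increasing because $U'/J_0'$ is. At $q=2/3$ it is below $\frac3{2\log2}$ by the values just given. So $\Psi/\Psi_1\le\frac3{2\log2}J$ on all of $[0,1]$, as claimed.

### 6.2 A sufficient condition for $\tau_*=\tau_1$

Write $\varepsilon=1-q$. By (1), it suffices to find $q_0$ such that
$$\text{(A)}\quad\Psi(q)\le\frac{\Psi_1}{\log2}J_0(q)\ \text{ for }q\le q_0,\qquad\qquad\text{(B)}\quad\Psi_1-\Psi(q)\ge1.82\,\Psi_1\varepsilon^{2/3}\ \text{ for }q\ge q_0 .$$

### 6.3 The case $\kappa\le0.4$

Here $a\ge0.96$. Take $q_0=0.82$.

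**(A)** Since $\Xi\ge a(1+s)(1-q)$, we have $\Psi(q)\le a^3\ell(q)/(1+s)$. The ratio $\ell/J_0$ is increasing, and it is below $1.5$ at $q=0.82$. The quantity
$$\frac{(1+s)\Psi_1}{a^3}=(2-a)\sum_{j\ge0}\frac{a^j}{2(j+3)}$$
has positive Taylor coefficients in $a$. At $a=0.96$ it exceeds $1.05$, and $1.05>1.5\log2$. This proves (A).

**(B)** If $\varepsilon<s$, then in Lemma 9(iii) we have $k^3\le\varepsilon/s<1$ and $b\le b_1:=(1+a)/a^2<2.13$. Since $(1-k^2)(b_1+k^2)(b_1+1)\le b_1(b_1+1)<8$,
$$\frac1{b+k^2}-\frac{(1-k^2)^2}8\ge\frac1{b_1+1}.$$
Combining this with Lemma 9(ii), we get $2\Psi'(q)\ge\lambda(\varepsilon)$, where
$$\lambda(\varepsilon)=\frac{a^5}{1-a^3}\Big(\frac s\varepsilon\Big)^{1/3}\ \text{ for }\varepsilon\le s,\qquad\lambda(\varepsilon)=\frac{a^4q}{1-a^2q}\ \text{ for }\varepsilon\ge s .$$

The function $\varepsilon^{1/3}\lambda(\varepsilon)$ is continuous and nonincreasing. Indeed, for $\varepsilon\ge s$ its logarithmic derivative is $\frac1{3\varepsilon}-\frac1{q(1-a^2q)}$, and $1-a^2q\le2s+\varepsilon\le3\varepsilon$. So $\varepsilon^{-2/3}\int_0^\varepsilon\lambda$ is nonincreasing, and it is enough to check $\varepsilon=0.18$. As $1.82\cdot0.18^{2/3}<0.581$, we need
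$$\frac{3a^5}{4(1+a+a^2)}+\ell(a^3)-\ell(0.82a^2)-0.581\,\Psi_1\ge0 .$$

At $a=0.96$ the left side exceeds $0.2122+0.6378-0.3269-0.5224>0$. Its first term increases with $a$. Since $d\Psi_1/da=a^2/(2s)$, the other three terms together have derivative at least
$$a^2\Big(\frac{a^3-0.581}{2s}-\frac{0.82^2}{0.18}\Big)\ge a^2(3.79-3.74)>0 .$$
This proves (B).

### 6.4 The case $\kappa\ge1.93$

Here $a\le0.07$ and $\beta\le0.08$. Take $q_0=6/7$.

**(A)** From $\Psi_1/a^4\ge\frac1{6a}+\frac18$ we get $s^2\Psi_1/a^4\ge2$ and $as\Psi_1/a^4\ge0.16$. With $y=\frac{1+q^2}{1-q^2}$, the AM–GM inequality gives
$$\frac{\Psi_1\Xi}{a^4}\ge(1-q^2)^2\Big(\frac2y+0.24y+0.08\Big)\ge1.46\,(1-q^2)^2 .$$
Integrating Lemma 9(ii) gives $\Psi(q)\le\Psi_1q^2/(5.84(1-q^2))$.

The function $(1-q^2)J_0(q)/q^2$ is concave, because the Taylor coefficients of $J_0(q)/q^2$ decrease. It equals $1/4$ at $0$ and exceeds $0.123$ at $6/7$. Both values exceed $(\log2)/5.84$. This proves (A).

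**(B)** For $q\ge6/7$ we have $t\le1/6$ and $k<1$. Put $\omega=2k^2/\beta$, so that
$$t=\frac{k\omega}2=\sqrt{\beta/8}\;\omega^{3/2}\le\frac{\omega^{3/2}}{10}.$$
Let $B=2+2\omega$. For $\omega\le2$,
$$B-b=\frac{2t(3-\omega-k^2)}{(1+k)^2}\ge0 .$$
Since $B\ge2+2k^2$, we also have $(2-k^2)B(B+k^2)\ge8$. These two inequalities show that the bracket in Lemma 9(iii) is at least $\frac1B-\frac18$. Furthermore,
$$\frac{a^2\beta}{2k}\,|dq|=\frac38a^2\beta\,q^2\,d\omega,\qquad a^2\beta=\frac{a^3}{1-a}\ge6\Psi_1 .$$

Now fix $t\le1/6$ and put $\Omega=(10t)^{2/3}\le1.406$. The values $\omega\le\Omega$ correspond to times at most $t$. Therefore
$$\frac{\Psi_1-\Psi(q)}{\Psi_1}\ge\frac94\int_0^\Omega\Big(1+\frac{\omega^{3/2}}{10}\Big)^{-2}\Big(\frac1{2+2\omega}-\frac18\Big)d\omega .$$
Both factors are decreasing, so the mean of the product is at least the product of the means. By Jensen's inequality, the first mean is at least $(1+0.4t)^{-2}$. The second mean is $\frac{\log(1+\Omega)}{2\Omega}-\frac18\ge0.187$. Since $t=\varepsilon(1+t)$, we obtain
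$$\frac{\Psi_1-\Psi(q)}{\Psi_1}\ge1.95\,\frac{(1+t)^{2/3}}{(1+0.4t)^2}\,\varepsilon^{2/3}.$$
The fraction decreases in $t$ and exceeds $0.97$ at $t=1/6$. This proves (B) and completes the proof of Proposition 4. ∎
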